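\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal uncertainty relation]{The optimal entropic uncertainty
relation for the finite Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least momentum entropy of a density matrix with given position
entropy, on every finite abelian group, up to an additive error that tends
to zero as the order of the group grows. The answer depends only on the
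divisors of the order, and it exhibits a transition between superpositions
of two subgroups and Gaussians. We also show that Beckner's constant
$\ln(e/2)$ is the exact threshold for stability of the Maassen--Uffink
inequality on these groups.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system with $N$ levels has a position basis and a momentum basis,
related by the finite Fourier transform. A density matrix has a classical
entropy in each basis, and the two cannot both be small. Deutsch \cite{De}
proposed this as the proper form of the uncertainty principle. Kraus
\cite{Kr} conjectured, and Maassen and Uffink \cite{MaUf} proved, that the
sum of the entropies is at least $\ln N$. Berta et al.\ \cite{BCCRR} and
Frank and Lieb \cite{FrLi} showed that the von Neumann entropy may be added
to this bound. The theorem of Frank and Lieb covers the real line as well.
There, however, a second improvement is available: the lower bound of
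Hirschman \cite{Hi} can be raised by the constant $\ln(e/2)$
\cite{Be,BiMy}.

No constant can be added in the finite case, because the value $\ln N$ is
attained. But it is attained by finitely many states only, all of which
live on cosets of subgroups \cite{OzPr,Ab}. One would like to know what
happens away from these states. If the position entropy is prescribed, how
small can the momentum entropy be? This question was studied by Englert et
al.\ \cite{En} in connection with wave--particle duality, and by
Abdelkhalek et al.\ \cite{Ab}, who call the answer the curve of minimal
entropies. Their work led to results in small dimensions and to several
conjectures.

In this paper we determine the curve for all finite abelian groups, with an
error that vanishes as $N\to\infty$. The excess over $\ln N$ is the smaller
of two numbers. One is twice a binary entropy and is determined by the
divisors of $N$. The other is Beckner's constant, which thus belongs to the
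discrete problem after all. As a consequence, one conjecture of \cite{Ab}
holds asymptotically and another is false. We prove, moreover, that a state
whose excess is below Beckner's constant by a fixed amount has a definite
overlap with one of the exact minimizers.

The proof has two parts. Julia's boundary form of the Schwarz lemma bounds
the entropy, uniformly in $N$, by a Hausdorff--Young expression with a
fixed exponent. This expression is then compared with the one on the real
line by means of Freiman's theorem. The use of Freiman's theorem to recover
a continuous constant in a discrete entropy inequality is due to Tao
\cite{Ta}, who treated the entropy power inequality. Christ \cite{Ch}
applied additive combinatorics to the sharp Hausdorff--Young inequality on
$\R^d$. The closest earlier results on discrete groups
\cite{Fo,EiTa,ChCh} describe functions that nearly attain equality in the
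Hausdorff--Young inequality; they do not identify the threshold found here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The optimal curve in prime dimension and its generalizations}

Let $G$ be a finite abelian group of order $N$ and let $\widehat G$ be its
group of characters. The position basis of $\ell^2(G)$ is
$(|x\rangle)_{x\in G}$, and the momentum basis consists of the vectors
$|\xi\rangle=N^{-1/2}\sum_x\xi(x)|x\rangle$, $\xi\in\widehat G$. For
$\gamma\geq0$ with $\tr\gamma=1$ we put
$$
\rho(x)=\langle x|\gamma|x\rangle\,,\qquad
\sigma(\xi)=\langle\xi|\gamma|\xi\rangle\,,\qquad
D(\gamma)=H(\rho)+H(\sigma)-\ln N\,,
$$
where $H(\rho)=-\sum\rho\ln\rho$. The inequality of \cite{BCCRR,FrLi} says
that $D(\gamma)\geq-\tr\gamma\ln\gamma\geq0$. The optimal curve is
described by
$$
\Delta_G(\mu)=\min\{D(\gamma):\ H(\rho)=\mu\ln N\}\,,\qquad 0<\mu<1\,.
$$
We write $\chi(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)$.

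\begin{theorem}\label{prime}
As $p\to\infty$ through the primes,
\begin{equation}\label{eq:prime}
\Delta_{\Z/p\Z}(\mu)\longrightarrow
\min\left\{2\chi(\mu),\,\ln\frac e2\right\}
\end{equation}
uniformly in $0<\mu<1$.
\end{theorem}

\noindent\emph{Remarks.}
(1) The two expressions in \eqref{eq:prime} cross at $\mu_0\approx0.0355$
and at $1-\mu_0$. Between these points the limit is Beckner's constant, and
it is achieved by periodized Gaussians.\\
(2) Outside this interval the limit is achieved by positive vectors all of
whose entries but one are equal. These were conjectured in \cite{En} to be
optimal throughout, which was disproved in \cite{Ab}.\\
(3) The minimum is taken over all density matrices, but pure states give
the same limit. This is also true in Theorem \ref{main}.\\
(4) The proof uses compactness and gives no rate of convergence. It does
not determine the curve exactly for any fixed $p$.

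\medskip

For a general group the subgroups enter, but only through their orders.
For a divisor $d$ of $N$ let $\nu_d=\ln d/\ln N$, and define
\begin{equation}\label{eq:w}
w_N(\mu)=\max_{d\mid N}\ \min\left\{\frac{\mu}{\nu_d},\,
\frac{1-\mu}{1-\nu_d}\right\},
\end{equation}
where a fraction with denominator zero is $+\infty$. The divisors $1$ and
$N$ show that $\max\{\mu,1-\mu\}\leq w_N(\mu)\leq1$.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is an $N_0$ such that for every abelian group
$G$ of order $N\geq N_0$ and every $0<\mu<1$,
\begin{equation}\label{eq:main}
\left|\Delta_G(\mu)-\min\left\{2\chi\big(w_N(\mu)\big),\,
\ln\frac e2\right\}\right|\leq\epsilon\,.
\end{equation}
\end{theorem}

The next theorem concerns the states themselves. A \emph{coset state} is a
unit vector of the form $\phi=|K|^{-1/2}\,\xi\,1_{x+K}$, with a subgroup
$K\subset G$, $x\in G$ and $\xi\in\widehat G$. These are exactly the states
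with $D=0$ \cite{OzPr,Ab}.

\begin{theorem}\label{stab}
For every $\epsilon>0$ there is a $c>0$ with the following property. If
$G$ is any finite abelian group and
\begin{equation}\label{eq:stab}
D(\gamma)\leq\ln\frac e2-\epsilon\,,
\end{equation}
then $\langle\phi|\gamma|\phi\rangle\geq c$ for some coset state $\phi$.
This is false if $\ln(e/2)$ is replaced by any larger number.
\end{theorem}

Here are some \textbf{examples}.
\begin{enumerate}
\item If $N$ is prime, then $w_N(\mu)=\max\{\mu,1-\mu\}$ and Theorem
\ref{main} reduces to Theorem \ref{prime}. The only coset states are the
vectors of the two bases. Hence Theorem \ref{stab} is a discrete form of
Beckner's inequality: if all $\rho(x)$ and all $\sigma(\xi)$ are less than
$c$, then
$$
H(\rho)+H(\sigma)>\ln N+\ln\frac e2-\epsilon\,.
$$

\item If the largest prime factor of $N$ is $N^{o(1)}$, then $w_N\to1$
uniformly. In this case the Maassen--Uffink bound is asymptotically optimal
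for every value of $H(\rho)$.
\smallskip

\item The groups $\Z/N_1N_2\Z$ and $\Z/N_1\Z\times\Z/N_2\Z$ have the same
optimal curve up to $o(1)$. Exact equality is conjectured in
\cite[Conj.~V.7]{Ab}.
\smallskip

\item Let $G=(\Z/p\Z)^2$ and $\mu=0.01$. Then
$\Delta_G(\mu)\to2\chi(0.01)\approx0.112$. For product states $D$ and
$H(\rho)$ are additive, and the right side of \eqref{eq:prime} is
subadditive in $\mu$. So product states with $H(\rho)/\ln N\to0.01$ have
$\liminf D\geq2\chi(0.02)\approx0.196$. Thus the optimal curve of a tensor
product is not traced by product states, contrary to \cite[Conj.~V.6]{Ab}.
\smallskip

\item (Number and phase.) Let $\gamma$ be a finitely supported density
matrix on $\ell^2(\Z)$, and let $\sigma$ be the density of its Fourier
transform on $\T=\R/\Z$. If
$H(\rho)-\int_\T\sigma\ln\sigma\leq\ln(e/2)-2\epsilon$, then
$\max\rho\geq c$. To see this, regard $\gamma$ as a state on $\Z/p\Z$ and
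let $p\to\infty$ in Example (1).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}

Unless stated otherwise, a discrete group carries counting measure, its
dual carries Haar measure of mass one, and
$\hat u(\xi)=\sum_xu(x)\overline{\xi(x)}$. The annihilator of a subgroup
$K$ is $K^\perp$. For $0<\theta\leq1/2$ we put
$$
r=\frac2{1+\theta}\,,\qquad q=\frac2{1-\theta}\,,\qquad
B_\theta=\left(\frac{r^{1/r}}{q^{1/q}}\right)^{1/2}.
$$
The Hausdorff--Young inequality is $\|\hat u\|_q\leq\|u\|_r$. On $\R$, with
the kernel $e^{-2\pi ikx}$, Beckner \cite{Be} proved that
$\|\hat u\|_q\leq B_\theta\|u\|_r$. We have $1/r-1/q=\theta$ and
\begin{equation}\label{eq:B}
\ln B_\theta=-\frac\theta2\ln\frac e2+O(\theta^2)\,.
\end{equation}

In order to treat density matrices we let functions take values in $\C^M$.
A linear $L^r\to L^q$ bound with $r\leq q$ extends to such functions with
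the same constant: apply it to $\omega\cdot u$, take the $L^r$ norm over
unit vectors $\omega$, and use Minkowski's inequality. No constant below
depends on $M$.

We work with sequences of groups and states and suppress the index $n$.
The word `bounded' and the constants $c,C>0$ refer to bounds that are
independent of $n$. The two ingredients of the proof are the following.

\begin{lemma}[Julia's lemma]\label{julia}
Let $F$ be entire, with $F(0)=1$ and $|F|\leq1$ in the strip
$0\leq\re z\leq1$. Then for $0<\theta<1$,
$$
1-|F(\theta)|\leq\frac2\pi\,|F'(0)|\tan\frac{\pi\theta}2\,.
$$
\end{lemma}

\begin{proof}
We may assume $F\not\equiv1$. Then $|F|<1$ in the open strip, and
$F'(0)=-a<0$ by Hopf's lemma. The function
$$
\frac{1+F(z)}{1-F(z)}-\frac\pi a\cot\frac{\pi z}2
$$
has a removable singularity at $0$. Its real part is harmonic and bounded
below in the open strip, and has non-negative lower limit at every boundary
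point. By the Phragm\'en--Lindel\"of principle the real part is
non-negative. At $z=\theta$ this gives
$2/(1-|F(\theta)|)\geq(\pi/a)\cot(\pi\theta/2)$.
\end{proof}

We say that a sequence of functions $h$ has \emph{scale} $s=s_n>0$ if
$|\supp h|\leq Cs$ and $|h|^r\leq C/s$.

\begin{proposition}\label{onescale}
Fix $\theta$. Let $h$ be a sequence of functions of scale $s$ on finite
abelian groups $G$, with $\|h\|_r\leq1$ and
\begin{equation}\label{eq:hyp}
\liminf\left(\|\hat h\|_q^q-B_\theta^q\,\|h\|_r^r\right)>0\,.
\end{equation}
Then, along a subsequence, there are subgroups $K\subset G$ and sets
$T\subset\supp h$ such that
\begin{itemize}
\item[(a)] $cs\leq|K|\leq Cs$;
\item[(b)] $T$ is contained in a bounded number of cosets of $K$, and
$\|1_Th\|_r^r\geq B_\theta^{1/\theta}$;
\item[(c)] for each $\eta>0$ there is a union $W$ of a bounded number of
cosets of $K^\perp$ with $\|1_{W^c}\,\widehat{1_Th}\|_q\leq\eta$.
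\end{itemize}
\end{proposition}

The proposition is proved in Section \ref{sec:prop}. To apply it we write
$\gamma=\sum_j|f_j\rangle\langle f_j|$ and $f=(f_j):G\to\C^M$, so that
$\rho=|f|^2$ and $N\sigma=|\hat f|^2$. We consider the usual interpolation
function (compare \cite{Ab}),
$$
F(z)=\int_{\widehat G}(N\sigma)^{z/2}\;\overline{\hat f}\cdot
\widehat{\rho^{z/2}f}\ d\xi\,.
$$
It satisfies $F(0)=1$ and $F'(0)=-D(\gamma)/2$. For $0\leq\re z\leq1$, the
H\"older and Hausdorff--Young inequalities with exponent $2/(1+\re z)$ give
$|F(z)|\leq1$. By Lemma \ref{julia},
\begin{equation}\label{eq:julia}
D(\gamma)\geq\pi\cot\frac{\pi\theta}2\ \big(1-|F(\theta)|\big)\,.
\end{equation}
Here $F(\theta)=\langle g,\hat h\rangle$ with
$$
h=\rho^{\theta/2}f\,,\qquad g=(N\sigma)^{\theta/2}\hat f\,,
\qquad\text{so that}\qquad |h|^r=\rho\,,\quad |g|^r=N\sigma\,.
$$

Next we divide a sequence of states into scales, in the manner of
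concentration compactness \cite{Li}. For $j,k\in\Z$ let
$$
X_j=\{e^{-j-1}<\rho\leq e^{-j}\}\,,\qquad
Y_k=\{e^k\leq N\sigma<e^{k+1}\}\,,
$$
and put $a_j=\rho(X_j)$, $b_k=\sigma(Y_k)$. List the integers as
$j_1,j_2,\ldots$ in order of decreasing $a_j+b_j$. Then
$a_{j_l}+b_{j_l}\leq2/l$. Pass to a subsequence along which every
difference $j_l-j_{l'}$ is eventually constant or tends to infinity in
modulus. Choose one representative $t_i$ from each class of $j_l$'s with
eventually constant differences. Then $|t_i-t_{i'}|\to\infty$ for
$i\neq i'$, and
$$
\epsilon_R:=\limsup_{n\to\infty}\ \sup\{a_j+b_j:\ |j-t_i|>R
\text{ for all } i\leq R\}\longrightarrow0
\qquad\text{as } R\to\infty\,.
$$
After passing to a further subsequence, the limits in
$$
m_i=\sum_{j\in\Z}\lim_{n\to\infty}a_{t_i+j}\,,\qquad
m_i'=\sum_{k\in\Z}\lim_{n\to\infty}b_{t_i+k}
$$
exist, and $\sum m_i\leq1$, $\sum m_i'\leq1$. We may also assume that, for
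each $i$, the distance $\min_{d\mid N}|t_i-\ln d|$ is either bounded or
tends to infinity. In the second case we call $i$ \emph{free}. None of
these choices depends on $\theta$.

Given $R$, let $h_i$ be the restriction of $h$ to
$\bigcup_{|j-t_i|\leq R}X_j$ and let $g_i$ be the restriction of $g$ to
$\bigcup_{|k-t_i|\leq R}Y_k$. Then $h_i$ has scale $e^{t_i}$.

\begin{lemma}\label{local}
For fixed $\theta$ and $R$,
$$
\limsup_{n\to\infty}\Big|F(\theta)-\sum_{i\leq R}
\langle g_i,\hat h_i\rangle\Big|\leq C_\theta\,\epsilon_R^{\theta/4}\,.
$$
\end{lemma}

\begin{proof}
For $0\leq\tau\leq1$ we have
\begin{align*}
\|1_{X_j}h\|_{2/(1+\tau)}&\leq Ce^{-j(\theta-\tau)/2}a_j^{(1+\tau)/2}\,,\\
\|1_{Y_k}g\|_{2/(1+\tau)}&\leq Ce^{k(\theta-\tau)/2}b_k^{(1+\tau)/2}\,.
\end{align*}
We use the Hausdorff--Young inequality with $\tau=\theta/2$ if $j\geq k$
and with $\tau=3\theta/2$ if $j<k$. This gives
$$
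\big|\langle1_{Y_k}g,\widehat{1_{X_j}h}\rangle\big|
\leq Ce^{-\theta|j-k|/4}\,(a_jb_k)^{1/2+\theta/4}\,.
$$
By the Schwarz inequality,
$\sum_{j,k}e^{-\theta|j-k|/4}(a_jb_k)^{1/2}\leq C_\theta$. Hence the pairs
for which $j$ or $k$ lies outside all the intervals $[t_i-R,t_i+R]$,
$i\leq R$, contribute at most $C_\theta\epsilon_R^{\theta/4}$ in the limit.
For the finitely many pairs with $j$ and $k$ in different intervals,
$|j-k|\to\infty$.
\end{proof}

\begin{lemma}\label{lower}
If $D(\gamma)\to D_\infty<\infty$, then $\sum_im_i=1$ and
\begin{equation}\label{eq:lower}
D_\infty\geq-2\sum_im_i\ln m_i+\ln\frac e2\ \sum_{i\ \mathrm{free}}m_i\,.
\end{equation}
\end{lemma}

\begin{proof}
If $i$ is free, then $\limsup(\|\hat h_i\|_q-B_\theta\|h_i\|_r)\leq0$.
Indeed, otherwise $\|h_i\|_r$ would be bounded below along a subsequence,
and $h_i/\|h_i\|_r$ would have scale $e^{t_i}$ and satisfy \eqref{eq:hyp}.
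Part (a) of Proposition \ref{onescale} would then give a divisor of $N$
comparable to $e^{t_i}$.

Put $\beta_i=B_\theta$ for free $i$ and $\beta_i=1$ otherwise. Letting
$R\to\infty$ in Lemma \ref{local} and using \eqref{eq:julia}, we obtain
$$
D_\infty\geq\pi\cot\frac{\pi\theta}2\
\Big(1-\sum_i\beta_i\,(m_im_i')^{(1+\theta)/2}\Big)
\qquad\text{for all } 0<\theta\leq\tfrac12\,.
$$
The cotangent diverges as $\theta\to0$, so $\sum(m_im_i')^{1/2}\geq1$. By
the Schwarz inequality, $m_i=m_i'$ and $\sum m_i=1$. The bound now reads
$$
D_\infty\geq\sum_im_i\,\pi\cot\frac{\pi\theta}2\
\big(1-\beta_im_i^\theta\big)\,.
$$
Since $\pi\cot(\pi\theta/2)\sim2/\theta$, inequality \eqref{eq:lower}
follows from \eqref{eq:B} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider sequences with $N\to\infty$, $\mu\to\mu_\infty$ and
$w_N(\mu)\to w_\infty$, and to show that $\Delta_G(\mu)$ tends to
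$\min\{2\chi(w_\infty),\ln(e/2)\}$. Note that $0<\mu_\infty<1$ whenever
$w_\infty<1$.

\emph{Lower bound.} Suppose that along a subsequence there are states with
$H(\rho)=\mu\ln N$ and
$$
D(\gamma)\to D_\infty<\min\{2\chi(w_\infty),\ln(e/2)\}\,.
$$
Then $w_\infty<1$. Apply Lemma \ref{lower}, and let $m=m_i$ be the largest
of the masses. We have $-\sum_lm_l\ln m_l\geq\max\{-\ln m,\chi(m)\}$. In
particular $-2\ln m<\ln(e/2)$, so $m>1/2$. If $i$ were free, we would get
$$
D_\infty\geq2(1-m)+m\ln(e/2)\geq\ln(e/2)\,.
$$
Hence $t_i=\ln d+O(1)$ for some divisors $d$ of $N$, and we may assume that
$\nu_d\to\nu$.

The entropy $H(\rho)$ is the mean of the non-negative random variable
$U=-\ln\rho$ with respect to $\rho$. For any $m''<m$ we have
$U=\ln d+O(1)$ with probability at least $m''$ when $n$ is large. Moreover
$\rho(U>\ln N+t)\leq e^{-t}$, so replacing $U$ by $\min\{U,\ln N\}$ lowers
its mean by at most $1$. Therefore
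$$
m\nu\leq\mu_\infty\leq m\nu+1-m\,,
$$
that is,
$$
m\leq\min\left\{\frac{\mu_\infty}\nu,\,\frac{1-\mu_\infty}{1-\nu}\right\}
\leq w_\infty\,.
$$
Since $\chi$ decreases on $[1/2,1]$, we conclude that
$D_\infty\geq2\chi(m)\geq2\chi(w_\infty)$, a contradiction.

\emph{Upper bound from two subgroups.} Let $K\subsetneq K'$ be subgroups
and let $u_K$ denote the uniform distribution on $K$. For $0\leq a\leq1$
put
$$
\rho=a\,u_K+(1-a)\,u_{K'}\,,\qquad E(a)=a\ln|K|+(1-a)\ln|K'|\,.
$$
Then $E(a)\leq H(\rho)\leq E(a)+\chi(a)$. The vector $\sqrt\rho$ has the
form $\alpha1_K+\alpha'1_{K'}$ with $\alpha,\alpha'\geq0$ and
$a':=\alpha^2|K|\leq a$. Its momentum distribution is
$$
\sigma=a'\,u_{K^\perp}+(1-a')\,u_{K'^\perp}\,.
$$
The entropy of this mixture is concave in $a'$ and maximal at $a'=1$, so it
does not decrease if $a'$ is replaced by $a$. Thus
$H(\sigma)\leq\ln N-E(a)+\chi(a)$, and $D\leq2\chi(a)$. If
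$\mu\ln N=E(a_0)$ with $a_0\in[0,1]$, then by continuity $H(\rho)=\mu\ln N$
for some $a$, and $|a-a_0|\leq\ln2/\ln(|K'|/|K|)$.

If $\mu_\infty\in\{0,1\}$, the choice $K=\{0\}$, $K'=G$ gives
$\Delta_G(\mu)\to0$. Otherwise let $d$ attain the maximum in \eqref{eq:w}
and let $K_d$ be a subgroup of order $d$. If $\nu_d\leq\mu$ we take
$(K,K')=(K_d,G)$, for which $a_0=w_N(\mu)$. If $\nu_d>\mu$ we take
$(K,K')=(\{0\},K_d)$, for which $1-a_0=w_N(\mu)$. In both cases
$|K'|/|K|\to\infty$, and so $\limsup\Delta_G(\mu)\leq2\chi(w_\infty)$.

\emph{Upper bound from Gaussians.} On $\Z/p\Z$ consider
$$
\psi_s(x)=\sum_{y\in x+p\Z}e^{-\pi y^2/s^2}\,,\qquad
s\to\infty\,,\quad p/s\to\infty\,.
$$
By Poisson summation, $\hat\psi_s=s\,\psi_{p/s}$. For $|x|\leq p/2$ the
ratio $\psi_s(x)/e^{-\pi x^2/s^2}$ lies between $1$ and $4$, and it tends
to $1$ if $x=O(s)$. The density $\sqrt2\,e^{-2\pi y^2}$ has entropy
$\frac12\ln(e/2)$. By dominated convergence of the Riemann sums, the
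normalized vector therefore satisfies
\begin{equation}\label{eq:gauss}
H(\rho)=\ln s+\tfrac12\ln(e/2)+o(1)\,,\qquad D=\ln(e/2)+o(1)\,.
\end{equation}

We may assume that $w_\infty<1$. Then the distance from $\mu\ln N$ to the
set of all $\ln d$, $d\mid N$, tends to infinity. In a composition series
of $G$ choose consecutive terms $K\subset K'$ with $|K|<N^\mu<|K'|$. Then
$K'/K\cong\Z/p\Z$ for a prime $p$. Regard $\psi_s$ as a function on $K'$
that is constant on cosets of $K$, and extend it by zero to $G$. This adds
$\ln|K|$ to $H(\rho)$ and $\ln(N/|K'|)$ to $H(\sigma)$, so it leaves $D$
unchanged. By \eqref{eq:gauss} and continuity, $H(\rho)=\mu\ln N$ for some
$s$ within a factor $e$ of $N^\mu/|K|$. For this choice $s\to\infty$ and
$p/s\to\infty$, and hence $\limsup\Delta_G(\mu)\leq\ln(e/2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{stab}}

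The last assertion follows from \eqref{eq:gauss} with $p$ prime and
$s=\sqrt p$, since then $\max\rho$ and $\max\sigma$ tend to zero.

For the first assertion it suffices to show that every sequence of states
satisfying \eqref{eq:stab} has a subsequence along which
$\max_\phi\langle\phi|\gamma|\phi\rangle$ is bounded away from zero. By
\eqref{eq:B}, as $\theta\to0$,
$$
\pi\cot\frac{\pi\theta}2\ (1-B_\theta)\to\ln\frac e2\,,\qquad
B_\theta^{1/\theta}\to\sqrt{2/e}>0.85\,.
$$
In view of \eqref{eq:julia} we can fix $\theta$ so small that
$$
\liminf|F(\theta)|>B_\theta>0.99\qquad\text{and}\qquad
B_\theta^{1/\theta}>0.85\,.
$$
Divide the sequence into scales as in the previous section. For large $n$
we have $\sum_{i\leq R}\|g_i\|_r^r\leq1$ and
$\sum_{i\leq R}\|h_i\|_r^r\leq1$. By Lemma \ref{local} and H\"older's
inequality, $\liminf\sum_{i\leq R}\|\hat h_i\|_q^q>B_\theta^q$ if $R$ is
large. Hence, along a subsequence, one of the $h_i$ satisfies
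\eqref{eq:hyp}.

Let $K$, $T$ and $W$ be given by Proposition \ref{onescale} for this $h_i$,
with $\eta=0.01$. Let $V$ be the union of the cosets of $K$ that meet $T$.
By (b), $\rho(V)\geq\rho(T)>0.85$. Using $1/r\geq1/2$, we find for large
$n$
\begin{align*}
0.99<|\langle g,\hat h\rangle|
&\leq\|1_{T^c}h\|_r+\|1_{W^c}\,\widehat{1_Th}\|_q+\|1_Wg\|_r\\
&\leq\sqrt{0.15}+0.01+\sigma(W)^{1/2}\,.
\end{align*}
Thus $\sigma(W)>0.35$.

Up to phases, the coset states belonging to $K$ form an orthonormal basis.
There is one for each pair consisting of a coset of $K$, which supports
$\phi$, and a coset of $K^\perp$, which supports $\hat\phi$. In this basis
the projection onto positions in $V$ and the projection onto momenta in $W$
are both diagonal. Consequently
$$
\sum_{\supp\phi\subset V,\ \supp\hat\phi\subset W}
\langle\phi|\gamma|\phi\rangle\geq\rho(V)+\sigma(W)-1>0.2\,.
$$
The number of terms is bounded, and the theorem follows. \qed

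%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Proposition \ref{onescale}}\label{sec:prop}

We need three known facts about finite non-empty subsets of an abelian
group. The first is Ruzsa's triangle inequality \cite[Ch.~2]{TaVu1},
\begin{equation}\label{eq:ruzsa}
|A-A'|\,|A''|\leq|A-A''|\,|A''-A'|\,.
\end{equation}
The second concerns the additive energy
$$
\mathcal E(A,A')=\sum_x|A\cap(x+A')|^2\,,
$$
which is the number of solutions of $x-y=x'-y'$ with $x,y\in A$ and
$x',y'\in A'$; see again \cite[Ch.~2]{TaVu1}.

\begin{lemma}[Balog--Szemer\'edi--Gowers]\label{bsg}
If $\mathcal E(A,A)\geq\kappa|A|^3$, then there is an $A'\subset A$ with
$|A'|\geq c|A|$ and $|A'-A'|\leq C|A'|$, where $c,C>0$ depend only on
$\kappa$.
\end{lemma}

The third is Freiman's theorem in the form of Green and Ruzsa \cite{GrRu},
combined with the fact that a coset progression lies in an $\ell$-proper
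one of comparable size \cite[Cor.~1.18]{TaVu2}.

\begin{lemma}[Freiman's theorem]\label{freiman}
Let $T\subset G$ satisfy $|T-T|\leq\Lambda|T|$ and let $\ell\geq1$ be an
integer. Then there are a subgroup $K\subset G$, integers $k\geq0$ and
$L_1,\ldots,L_k\geq1$, and a homomorphism $\Pi:K\times\Z^k\to G$ extending
the inclusion of $K$, with the following properties. If
$$
Q_j=K\times\prod_{i=1}^k\big(\Z\cap[-jL_i,jL_i]\big)\,,
$$
then $\Pi$ is injective on $Q_\ell$ and $\Pi(Q_1)$ contains a translate of
$T$. Moreover $k\leq C$ and $|Q_1|\leq C|T|$, where $C$ depends only on
$\Lambda$ and $\ell$.
\end{lemma}

Beckner's constant enters through the next lemma.

\begin{lemma}\label{arc}
Let $b$ be an element of infinite order in a finitely generated abelian
group $\Gamma$. For $0<\delta<1/2$ let $\Omega_{b,\delta}$ be the set of
$\xi\in\widehat\Gamma$ such that $\xi(b)=e^{2\pi it}$ with $|t|\leq\delta$.
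Then for finitely supported $v$,
$$
\|1_{\Omega_{b,\delta}}\,\hat v\|_q\leq
B_\theta\,\frac{\pi\delta}{\sin\pi\delta}\,\|v\|_r\,.
$$
\end{lemma}

\begin{proof}
First let $\Gamma=\Z$ and $b=1$. The step function equal to $v(x)$ on
$(x-\frac12,x+\frac12)$ has $L^r(\R)$ norm $\|v\|_r$ and Fourier transform
$\hat v(t)\sin(\pi t)/(\pi t)$. So the claim follows from Beckner's
inequality.

In general, let $y$ run through representatives of $\Gamma/\Z b$ and put
$v_y(x)=v(y+xb)$ for $x\in\Z$. If $\xi(b)=e^{2\pi it}$, then
$\hat v(\xi)=\sum_y\overline{\xi(y)}\,\hat v_y(t)$. The map $\xi\mapsto t$
sends Haar measure to Lebesgue measure on $\T$, and its fibres are cosets
of the dual of $\Gamma/\Z b$. By the Hausdorff--Young inequality on
$\Gamma/\Z b$, the $L^q$ norm of $\hat v$ on the fibre over $t$ is at most
$(\sum_y|\hat v_y(t)|^r)^{1/r}$. Now take the $L^q$ norm over
$|t|\leq\delta$, and use Minkowski's inequality and the case $\Gamma=\Z$.
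\end{proof}

\begin{proof}[Proof of Proposition \ref{onescale}]
We change units. Every point of a discrete group is given measure $1/s$,
the dual group is given total mass $s$, and
$\hat u=s^{-1}\sum_xu(x)\overline{\xi(x)}$. At the same time we replace $h$
by $s^{1/r}h$. This does not affect the $L^r$ and $L^q$ norms in the
proposition, and Lemma \ref{arc} and Plancherel's theorem remain valid. Now
$h$ is bounded and its support has bounded measure. Hence every restriction
$u$ of $h$ is bounded in $L^1$ and $L^2$, and $\hat u$ is bounded in $L^2$
and $L^\infty$. For $A,A'\subset\supp h$, expanding the squares gives
\begin{equation}\label{eq:energy}
\int|\widehat{1_Ah}|^2\,|\widehat{1_{A'}h}|^2\,d\xi
\leq Cs^{-3}\,\mathcal E(A,A')\,.
\end{equation}

\emph{Step 1. Reduction to a set of small doubling.} We use a decomposition
of the kind employed by Green and Sisask \cite{GrSi}. Fix a small
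$\epsilon>0$. If $A\subset\supp h$ has $\mathcal E(A,A)\geq\epsilon s^3$,
then $\epsilon^{1/3}s\leq|A|\leq Cs$ and Lemma \ref{bsg} applies to $A$.
Removing the resulting subsets one after another, we write $\supp h$ as a
disjoint union of a set $T_0$ with $\mathcal E(T_0,T_0)<\epsilon s^3$ and a
bounded number of sets $A_j$ with $|A_j|\geq c_\epsilon s$ and
$|A_j-A_j|\leq C_\epsilon s$.

Pass to a subsequence along which the number of these sets is constant and
each ratio $|A_j-A_{j'}|/s$ is bounded or tends to infinity. By
\eqref{eq:ruzsa}, boundedness is an equivalence relation. Let
$T_1,\ldots,T_J$ be the unions of the classes. For distinct $i,i'\geq1$,
$$
|T_i|\geq cs\,,\qquad|T_i-T_i|\leq Cs\,,\qquad|T_i-T_{i'}|/s\to\infty\,.
$$
Inequality \eqref{eq:ruzsa} with $A''=T_i\cap(x+T_{i'})$ yields
$$
|T_i\cap(x+T_{i'})|\leq
\frac{|T_i-T_i|\,|T_{i'}-T_{i'}|}{|T_i-T_{i'}|}=o(s)
$$
uniformly in $x$. Hence $\mathcal E(T_i,T_{i'})=o(s^3)$.

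Put $u_i=1_{T_i}h$. By \eqref{eq:energy}, $\|\hat u_0\|_4^4\leq C\epsilon$
with $C$ independent of $\epsilon$. Interpolating with the bounds in $L^2$
and $L^\infty$, we see that $\|\hat u_0\|_q\to0$ as $\epsilon\to0$,
uniformly in $n$. As for the other terms, since $q>2$, for every $\eta>0$
and all vectors $z_1,\ldots,z_J$ in a fixed ball we have
$$
\Big|\sum_iz_i\Big|^q\leq\sum_i|z_i|^q+\eta\sum_i|z_i|^2
+C_{\eta,J}\sum_{i\neq i'}|z_i|^2|z_{i'}|^2\,.
$$
(The first two terms suffice if all $z_i$ are small, or if all but one are
small compared with the largest. In the remaining case the last sum is
bounded below.) By \eqref{eq:energy} it follows that
$$
\|\hat h-\hat u_0\|_q^q\leq\sum_{i=1}^J\|\hat u_i\|_q^q+o(1)\,.
$$
Also $\sum_i\|u_i\|_r^r\leq\|h\|_r^r$. So if $\epsilon$ is small enough,
\eqref{eq:hyp} implies that along a subsequence one of the sets $T=T_i$,
$i\geq1$, and the function $u=1_Th$ satisfy
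$$
\|\hat u\|_q^q\geq B_\theta^q\,\|u\|_r^r+2c_0
$$
with a constant $c_0>0$. Since $\|\hat u\|_q\leq\|u\|_r$ and
$qr/(q-r)=1/\theta$, this gives $\|u\|_r^r\geq B_\theta^{1/\theta}$, which
is the inequality in (b). Since $\|u\|_r\leq1$, it also gives
\begin{equation}\label{eq:piece}
\|\hat u\|_q^q\geq B_\theta^q\,\|u\|_r^q+2c_0\,.
\end{equation}

\emph{Step 2. Lifting.} Apply Lemma \ref{freiman} to $T$, with $\ell$ to be
chosen. After a translation, $T\subset\Pi(Q_1)$. On $\Gamma=K\times\Z^k$
define $v=u\circ\Pi$ on $Q_1$ and $v=0$ elsewhere. Then $u$ and $v$ have
the same $L^1$, $L^r$ and $L^2$ norms. For every integer $j\geq1$,
$$
\int_{\widehat G}|\hat u|^{2j}\,d\xi=s^{1-2j}
\sum_{x_1+\cdots+x_j=y_1+\cdots+y_j}\ \prod_{i=1}^j
u(x_i)\cdot\overline{u(y_i)}\,,
$$
and the same formula holds for $v$. Since $\Pi$ is injective on $Q_\ell$,
the two integrals agree for $j\leq\ell$.

The functions $|\hat u|^2$ and $|\hat v|^2$ take values in a compact
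interval that is independent of $n$ and $\ell$. On this interval we
approximate $t^{q/2-1}$ uniformly by a polynomial $P$, and we take
$\ell>\deg P$. Then $|\hat u|^2P(|\hat u|^2)$ and
$|\hat v|^2P(|\hat v|^2)$ have the same integral. Because $\|u\|_2$ is
bounded, a sufficiently good approximation turns \eqref{eq:piece} into
\begin{equation}\label{eq:lift}
\|\hat v\|_q^q\geq B_\theta^q\,\|v\|_r^q+c_0\,.
\end{equation}
From now on $\ell$ is fixed. Thus $k$ is bounded and $cs\leq|Q_1|\leq Cs$.

\emph{Step 3. The sides $L_i$ are bounded.} Suppose, to the contrary, that
$L_1\to\infty$ along a subsequence. Fix $\eta,\delta>0$ and let
$$
\Omega=\{|\hat v|\geq\eta\}\subset\widehat\Gamma=\widehat K\times\T^k\,,
\qquad
Z_\kappa=\{0\}\times\prod_{i=1}^k[-\kappa/L_i,\kappa/L_i]\,,
$$
where $\widehat\Gamma$ is written additively. For $\zeta\in Z_\kappa$ we
have $|\hat v(\xi+\zeta)-\hat v(\xi)|\leq2\pi k\kappa\|v\|_1$. Choose
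$0<\kappa<1/4$, independent of $n$, such that this is at most $\eta/2$. The
measure of $Z_\kappa$ is
$$
\frac s{|K|}\prod_{i=1}^k\frac{2\kappa}{L_i}
\geq(2\kappa)^k\,\frac s{|Q_1|}\geq c\,.
$$
Take a maximal family of points $\xi_j\in\Omega$ for which the sets
$\xi_j+Z_\kappa$ are disjoint. On these sets $|\hat v|\geq\eta/2$, so by
Plancherel's theorem their number is bounded. By maximality, the sets
$\xi_j+Z_{2\kappa}$ cover $\Omega$.

Let $\xi_{j,1}$ be the first torus coordinate of $\xi_j$. By Dirichlet's
approximation theorem there is a bounded integer $l\geq1$ such that every
$l\xi_{j,1}$ is within $\delta/2$ of an integer. Let $b\in\Gamma$ be $l$
times the first basis vector of $\Z^k$. It has infinite order. For large
$n$ we have $2\kappa l/L_1\leq\delta/2$, and therefore
$\Omega\subset\Omega_{b,\delta}$. By Lemma \ref{arc},
$$
\|\hat v\|_q^q\leq
\Big(B_\theta\,\frac{\pi\delta}{\sin\pi\delta}\Big)^q\|v\|_r^q
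+\eta^{q-2}\|v\|_2^2\,.
$$
For small $\delta$ and $\eta$ this contradicts \eqref{eq:lift}.

\emph{Step 4. Conclusion.} By Step 3, $|Q_1|/|K|$ is bounded. This proves
(a) and shows that $T$ lies in a bounded number $J'$ of cosets of $K$,
which completes (b). Let $u^{(1)},\ldots,u^{(J')}$ be the restrictions of
$u$ to these cosets. Each $|\widehat{u^{(j)}}|$ is constant on cosets of
$K^\perp$, and such a coset has measure $s/|K|\geq c$. Given $\eta'>0$, let
$W$ be the set on which $|\widehat{u^{(j)}}|\geq\eta'$ for some $j$. By
Plancherel's theorem $W$ consists of a bounded number of cosets of
$K^\perp$, and
$$
\|1_{W^c}\hat u\|_q^q\leq(J'\eta')^{q-2}\,\|u\|_2^2\,.
$$
Taking $\eta'$ small, we obtain (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
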